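\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\mathbf E}}
\newcommand{\p}{{\mathbf P}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{comment}[theorem]{Comment}

\begin{document}
\begin{center}
{\bf \Large Moderate deviations for stationary sequences from
conditional second moments alone}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip10pt

\begin{center}
{\bf Abstract}
\end{center}

Dedecker, Merlev\`ede, Peligrad and Utev proved the functional
moderate deviation principle for bounded stationary sequences under
two assumptions: a Maxwell--Woodroofe condition on the conditional
means of the partial sums, and the uniform convergence of their
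normalized conditional second moments. We show that the first
assumption can be deleted. The second is necessary and sufficient for
the conditional tails to be uniformly Gaussian, on the logarithmic
scale, from the central zone through the whole moderate zone. The
principle extends to Hilbert-valued, unbounded and non-stationary
sequences, and to variances that do not grow linearly. In particular,
it applies to bounded $\phi$-mixing sequences with no assumption on
the mixing rate.

\section{Introduction}

Let $(X_i)_{i\in\Z}$ be a stationary sequence of centered random
variables, adapted to a stationary filtration $(\F_i)_{i\in\Z}$, and
put
$$
S_n=X_1+\dots+X_n,\qquad W_n(t)=n^{-1/2}S_{[nt]},\quad t\in[0,1].
$$
By a {\it speed} we mean a positive sequence $(a_n)$ such that
$a_n\to0$ and $na_n\to\infty$. We study the processes
$Z_n=\sqrt{a_n}\,W_n$, and later other normalizations of $S_{[nt]}$.
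Such processes obey the moderate deviation principle (MDP) with rate
function $I$ when $I$ has compact level sets and
\begin{equation}\label{mdp}
-\inf_{\Gamma^\circ}I\le\liminf_n a_n\log\p(Z_n\in\Gamma)
\le\limsup_n a_n\log\p(Z_n\in\Gamma)\le-\inf_{\bar\Gamma}I
\end{equation}
for every Borel subset $\Gamma$ of the Skorohod space. We take the
interior and the closure in the uniform norm, which gives a stronger
statement than the Skorohod topology would. The expected rate function
is
$$
I_\sigma(h)=\inf\Big\{\frac12\int_0^1f(s)^2ds\ :\
h(t)=\sigma\int_0^tf(s)\,ds\text{ for all }t\Big\},
\qquad\inf\emptyset=\infty .
$$

For martingales, the MDP goes back to Puhalskii (1994) and Dembo
(1996). Gao (1996) and Djellout (2002) carried it over to
$\phi$-mixing sequences with summable coefficients. Dedecker,
Merlev\`ede, Peligrad and Utev (2009), cited below as DMPU, proved it
for bounded adapted sequences and all speeds under the two conditions
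\begin{equation}\label{mw}
\sum_{n\ge1}n^{-3/2}\|\E(S_n|\F_0)\|_\infty<\infty
\end{equation}
and
\begin{equation}\label{var}
\lim_{n\to\infty}\|n^{-1}\E(S_n^2|\F_0)-\sigma^2\|_\infty=0 .
\end{equation}
The first is the ${\mathbf L}_\infty$ form of the condition of Maxwell
and Woodroofe (2000).

The later extensions of this theorem that we know of keep (\ref{mw}).
Dede (2009) treated Hilbert-valued and non-adapted bounded sequences,
with a second series of the same type. Fan (2019) obtained Cram\'er
type expansions and a new proof of the one-dimensional MDP; his error
term is finite only under (\ref{mw}). Another line of work estimates
the relative error of the normal approximation in narrower zones,
under quantitative dependence conditions: see Wu and Zhao (2008), Cuny
and Merlev\`ede (2014) and, for optimal rates for functions of iid
sequences, Jirak (2026). Those results neither contain ours nor follow
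from them.

We prove that (\ref{var}) alone implies the MDP. Nothing is assumed
about conditional means: the estimate
$\|\E(S_n|\F_0)\|_\infty=o(\sqrt n)$ is part of the conclusion. The
reason is that (\ref{var}) makes the sums over disjoint long blocks
almost orthogonal given the past. We deduce from this that, for
$U=S_n/\sqrt n$ and every real $\lambda$,
\begin{equation}\label{idea}
e^{-\lambda^2\sigma^2/2}\,\E(e^{\lambda U}|\F_0)
=1+\lambda\E(U|\F_0)+o(1)\quad\text{in }{\mathbf L}_\infty .
\end{equation}
The left side is positive and $\lambda$ is arbitrary, so $\E(U|\F_0)$
must tend to zero. The conditional Laplace transforms are then
asymptotically Gaussian, and multiplying them over blocks of length
$[na_n]$ gives the MDP. No martingale approximation is used.

The new step is (\ref{idea}) together with the positivity argument.
The other tools are classical. The product $\prod(1+\lambda Y_j)$
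behind (\ref{idea}) is the real version of the one used by McLeish
(1974) for the martingale central limit theorem. Our exponential bound
combines Ottaviani's inequality with the stopping argument of John and
Nirenberg (1961). Blocks of length of order $na_n$ are a standard way
to pass from the central limit theorem to moderate deviations for
independent variables; see de Acosta and Kuelbs (1983) and Ledoux
(1992).

Section 2 contains the theorems and some comments on their
assumptions. In Section 3 they are applied to $\phi$-mixing sequences
and to a reversible Markov chain for which (\ref{mw}) fails. All
proofs are in Section 4.

\section{Results}

In the stationary setting, $T$ is an invertible bimeasurable
measure-preserving map of $(\Omega,{\mathcal A},\p)$, and
$X_i=X_0\circ T^i$. The filtration is $\F_i=T^{-i}\F_0$, where
$\F_0\subseteq T^{-1}\F_0$. We say that the MDP holds {\it uniformly
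given $\F_0$} if (\ref{mdp}) holds with $\p(\,\cdot\,|B_n)$ in place
of $\p$, for every sequence of events $B_n\in\F_0$ of positive
probability. The choice $B_n=\Omega$ gives the usual MDP.

\begin{theorem}\label{main}
Let $X_0$ be bounded and $\F_0$-measurable, and let (\ref{var}) hold
for some $\sigma\ge0$. Then $\|\E(S_n|\F_0)\|_\infty=o(\sqrt n)$ and,
for every speed $(a_n)$, the processes $\sqrt{a_n}\,W_n$ obey the MDP
with rate function $I_\sigma$, uniformly given $\F_0$.
\end{theorem}

Once the central zone is included, condition (\ref{var}) is also
necessary. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{equiv}
Let $X_0$ be bounded and $\F_0$-measurable, and let $\sigma>0$. The
following statements are equivalent.
\begin{enumerate}
\item[(a)] Condition (\ref{var}) holds.
\item[(b)] For every real $x$,
$\|\p(S_n\le x\sigma\sqrt n\,|\F_0)-\Phi(x)\|_\infty\to0$.
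\item[(c)] For every sequence $0\le x_n=o(\sqrt n)$ and both choices
of sign,
$$
\Big\|\frac{\log\p(\pm S_n>x_n\sigma\sqrt n\,|\F_0)}
{\log(1-\Phi(x_n))}-1\Big\|_\infty\to0 .
$$
\end{enumerate}
\end{theorem}

The MDP of Theorem \ref{main} is a special case of the next result,
which needs no stationarity. Let $(\F_i)_{i\ge0}$ be any filtration,
and let $(X_i)_{i\ge1}$ take values in a real separable Hilbert space
$(H,|\cdot|)$. Write $\E_p$ and $\p_p$ for the conditional expectation
and probability given $\F_p$, and set
$$
S_{p,n}=X_{p+1}+\dots+X_{p+n},\qquad
M_{p,n}=\max_{0\le k\le n}|S_{p,k}| .
$$
Let $v_0=0$ and $v_n=nL(n)$, where $L$ is positive and slowly varying:
$L([tn])/L(n)\to1$ for each $t>0$. We use three conditions.
\begin{enumerate}
\item[(H1)] There are constants $\delta,K>0$ and $\F_i$-measurable
variables $\xi_i\ge|X_i|$ such that $\E_{i-1}(e^{\delta\xi_i})\le K$
almost surely for all $i\ge1$.
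\item[(H2)] $\displaystyle r_n:=\sup_{p\ge0}\max_{k\le n}
\|S_{p,k}-\E_{p+k}(S_{p,k})\|_\infty=o(\sqrt{v_n})$.
\item[(H3)] There is a nonnegative self-adjoint operator $Q$ of finite
trace such that, for every $u\in H$,
$$
\sup_{p\ge0}\Big\|\frac{\E_p\langle u,S_{p,n}\rangle^2}{v_n}
-\langle Qu,u\rangle\Big\|_\infty\to0,\qquad
\sup_{p\ge0}\Big\|\frac{\E_p|S_{p,n}|^2}{v_n}
-{\rm tr}\,Q\Big\|_\infty\to0 .
$$
\end{enumerate}
Uniformly bounded sequences satisfy (H1), and adapted sequences
satisfy (H2). For $f\in{\mathbf L}_2([0,1],H)$ let
$Jf(t)=\int_0^tQ^{1/2}f(s)\,ds$, and define
$$
I_Q(h)=\inf\{\tfrac12\|f\|_2^2\ :\ Jf=h\}.
$$
When $H=\R$ and $Q=\sigma^2$, this is the function $I_\sigma$ of the
introduction.

\begin{theorem}\label{general}
Assume (H1), (H2) and (H3). Let $(a_n)$ be any speed, and let
\begin{equation}\label{bn}
b_n\sim a_n^{-1}\sqrt{v_{[na_n]}} .
\end{equation}
Then the processes $Z_n(t)=S_{[nt]}/b_n$ obey the MDP in $D([0,1],H)$
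with rate function $I_Q$, uniformly given $\F_0$.
\end{theorem}

For $v_n=n$ one may take $b_n=\sqrt{n/a_n}$. In general (\ref{bn})
cannot be replaced by $b_n\sim\sqrt{v_n/a_n}$, as Proposition
\ref{chain} will show.

\subsection{Comments and comparisons}

\begin{comment}{\rm
{\bf The norm in (\ref{var}).} Theorem \ref{main} becomes false if the
${\mathbf L}_\infty$ norm is replaced by the ${\mathbf L}_q$ norms,
even by all of them with $q<\infty$. Indeed, DMPU (Comment 8) give
bounded stationary ergodic martingale differences for which the MDP
fails at some speed. For such a sequence,
$n^{-1}\E_0S_n^2=\E_0(n^{-1}\sum_{i\le n}X_i^2)$ converges to
$\E X_0^2$ in every ${\mathbf L}_q$, $q<\infty$, by the ergodic
theorem.}
\end{comment}

\begin{comment}{\rm
{\bf Hilbert-valued and non-adapted sequences.} For bounded stationary
sequences, Dede (2009) assumes (\ref{mw}), condition (H3) with $v_n=n$
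(written in coordinates), and $\sum n^{-3/2}d_n<\infty$, where
$d_n=\|S_n-\E_nS_n\|_\infty$. Since $d_{n+k}\le2d_n+d_k$, we have
$(n-1)d_n\le3\sum_{k<n}d_k$. By Kronecker's lemma her last condition
therefore implies $d_n=o(\sqrt n)$, which is (H2) in this setting.
Thus Theorem \ref{general} deletes one of her two series and weakens
the other to (H2). It also replaces boundedness by (H1), which for iid
variables is Cram\'er's condition.}
\end{comment}

\begin{comment}{\rm
{\bf What is not covered.} Condition (\ref{var}) is not necessary for
the unconditional MDP. Theorem 3 of DMPU, which is based on the
condition
\begin{equation}\label{hannan}
\sum_{k\in\Z}\|\E(X_k|\F_0)-\E(X_k|\F_{-1})\|_\infty<\infty,
\end{equation}
applies to $X_k=\sum_{i\ge0}(i+1)^{-5/4}\varepsilon_{k-i}$ with iid
symmetric signs $\varepsilon_i$. There $\|\E_0S_n\|_\infty$ has order
$n^{3/4}$, so (\ref{var}) fails by Theorem \ref{main}. Proposition
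\ref{chain} gives an example in the opposite direction.}
\end{comment}

\begin{comment}{\rm
{\bf The conditional central limit theorem.} Dedecker and Merlev\`ede
(2002) characterize the conditional central limit theorem in
${\mathbf L}_1$ by three conditions: uniform integrability of
$S_n^2/n$, $\|\E_0S_n\|_1=o(\sqrt n)$, and ${\mathbf L}_1$ convergence
of $\E_0S_n^2/n$. By Theorem \ref{equiv}, the ${\mathbf L}_\infty$
analogue for bounded variables needs only the third.}
\end{comment}

\section{Applications}

\subsection{$\phi$-mixing sequences without a rate}

Let $\varepsilon_i=\varepsilon_0\circ T^i$ and
$\F_i=\sigma(\varepsilon_j,j\le i)$. The sequence $(\varepsilon_i)$ is
$\phi$-mixing if
$$
\phi(n)=\sup\big\{\|\p(A|\F_0)-\p(A)\|_\infty:\
A\in\sigma(\varepsilon_j,j\ge n)\big\}\to0 .
$$
We assume nothing about how fast this convergence takes place.

\begin{proposition}\label{functions}
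Let $(\varepsilon_i)$ be $\phi$-mixing, let $X_0$ be real and bounded,
and let $v_n=nL(n)$ with $L$ slowly varying. If
$\E S_n^2/v_n\to\sigma^2<\infty$ and
\begin{equation}\label{local}
\|S_n-\E(S_n|\varepsilon_1,\dots,\varepsilon_n)\|_\infty
=o(\sqrt{v_n}),
\end{equation}
then (H1), (H2) and (H3) hold with $Q=\sigma^2$, so that Theorem
\ref{general} applies.
\end{proposition}

For example, let $X_0=F(\varepsilon_0,\varepsilon_{-1},\dots)$, and
let $R_k$ bound the oscillation of $F$ when its first $k$ arguments
are fixed. The left side of (\ref{local}) is at most $R_1+\dots+R_n$.
Hence the MDP for $\sqrt{a_n}\,W_n$ holds whenever $\E S_n^2/n$
converges and $R_k=o(k^{-1/2})$. Proposition 12 of DMPU requires a
joint summability condition on $(R_k)$ and $(\phi(k))$, which implies
both of these properties.

The case $X_i=\varepsilon_i$ can be described completely. Here $I_1$
is $I_\sigma$ with $\sigma=1$.

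\begin{corollary}\label{phi}
Let $(X_i)$ be a stationary $\phi$-mixing sequence of bounded centered
real variables, and let $\sigma_n^2=\E S_n^2$.
\begin{enumerate}
\item If $\sigma_n^2/n\to\sigma^2<\infty$, the conclusion of Theorem
\ref{main} holds.
\item If $\sigma_n\to\infty$, then $a_nS_{[nt]}/\sigma_{[na_n]}$ obeys
the MDP with rate function $I_1$ for every speed, uniformly given
$\F_0$.
\item If $\sigma_n\to\infty$, then $\sqrt{a_n}\,S_{[nt]}/\sigma_n$
obeys the MDP with rate function $I_1$ if and only if
$\sigma^2_{[na_n]}\sim a_n\sigma_n^2$. This holds for all speeds if
and only if $\sigma_n^2/n$ has a finite positive limit.
\end{enumerate}
\end{corollary}

For comparison, Gao (1996) assumes $\sum\phi(k)<\infty$. DMPU (Comment
4) use the smaller one-point and two-point coefficients $\phi_1$ and
$\phi_2$, but need the rate $\sum k^{-1/2}\phi_1(k)<\infty$.

\subsection{A reversible Markov chain}

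For $r\ge1$, let $(\zeta^{(r)}_k)_{k\in\Z}$ be independent stationary
symmetric Markov chains on $\{-1,1\}$ such that
$\E(\zeta^{(r)}_{k+1}|\zeta^{(r)}_k)=\rho_r\zeta^{(r)}_k$, where
$\rho_r=1-4^{-r}$. Together they form a reversible chain, and we let
$(\F_k)$ be its natural filtration. Given $1\ge c_1\ge c_2\ge\dots>0$,
put
$$
X_k=\sum_{r\ge1}c_r2^{-r}\zeta^{(r)}_k,\qquad\sigma_n^2=\E S_n^2 .
$$
These variables are bounded by $1$.

\begin{proposition}\label{chain}
\begin{enumerate}
\item Let $c_r=1/r$. Then (\ref{var}) holds with
$\sigma^2=\sum_rc_r^2(2-4^{-r})$, so that Theorem \ref{main} applies.
However, (\ref{hannan}) fails, and
$$
\sum_{n\ge1}n^{-3/2}\|\E(S_n|{\mathcal G}_0)\|_2=\infty
$$
for every filtration $({\mathcal G}_k)$ to which $(X_k)$ is adapted.
\item Let $c_r=1$. Then $\sigma_n^2\sim n\log_2n$. For
$a_n=n^{-\beta}$ with $0<\beta<1$, the processes
$\sqrt{a_n}\,S_{[nt]}/\sigma_n$ obey the MDP with rate function
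$(1-\beta)^{-1}I_1$.
\end{enumerate}
\end{proposition}

The first item shows that Theorem \ref{main} is strictly stronger than
Theorem 1 of DMPU: it covers sequences for which (\ref{mw}) fails even
in ${\mathbf L}_2$, whatever the filtration. In the second item, the
rate function under the usual normalization depends on the speed.

\section{Proofs}

Inequalities between random variables hold almost surely and for all
$p\ge0$. In the phrase ``for large $n$'', the threshold never depends
on $p$. We use two standard properties of regularly varying sequences
(Bingham, Goldie and Teugels (1987), Sections 1.5 and 1.9):
\begin{equation}\label{rv}
\max_{0\le k\le n}\Big|\frac{v_k}{v_n}-\frac kn\Big|\to0,
\qquad\frac{v_n}{\sqrt n}\to\infty .
\end{equation}

\subsection{Exponential bounds}

\begin{lemma}\label{iterate}
Let $p_0\le\dots\le p_k$ be integers. For $1\le j\le k$, let $V_j$ be
a real random variable that differs by at most a constant $\rho$ from
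an $\F_{p_j}$-measurable variable. If
$\alpha_j\le\log\E_{p_{j-1}}e^{V_j}\le\beta_j$ for constants
$\alpha_j,\beta_j$, then
$$
\sum_j\alpha_j-2k\rho\le\log\E_{p_0}e^{V_1+\dots+V_k}
\le\sum_j\beta_j+2k\rho .
$$
\end{lemma}
{\bf Proof.} Replace each $V_j$ by its measurable approximation,
condition successively on $\F_{p_{k-1}},\dots,\F_{p_0}$, and return to
$V_j$ inside each conditional expectation. Each of the $2k$
replacements changes the logarithm by at most $\rho$.
\quad$\diamond$

\medskip

This lemma applies to sums and maxima over consecutive blocks. Indeed,
for $k\le n$, both $S_{p,k}$ and $M_{p,k}$ are within $r_n$ of
$\F_{p+k}$-measurable variables.

\begin{lemma}\label{jn}
Assume (H1) and (H2). Let $s>0$ be such that, for large $n$,
\begin{equation}\label{tight}
\max_{k\le n}\p_p(|S_{p,k}|>s\sqrt{v_n})\le1/16 .
\end{equation}
Then, for large $n$,
\begin{equation}\label{exp1}
\E_p\exp\Big(\frac{M_{p,n}}{8s\sqrt{v_n}}\Big)\le4 .
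\end{equation}
Moreover, for each $\lambda>0$ there is a constant $C_\lambda$ such
that, for large $n$,
\begin{equation}\label{exp2}
\E_p\exp(\lambda M_{p,n}/\sqrt{v_n})\le C_\lambda .
\end{equation}
Condition (\ref{tight}) holds if
$\limsup_n\sup_p\|\E_p|S_{p,n}|^2\|_\infty/v_n<s^2/16$.
\end{lemma}
{\bf Proof.} Put $a=s\sqrt{v_n}$ and $\theta=1/(8a)$. Take $n$ so
large that (\ref{tight}) holds, $r_n\le a$ and $\theta\le\delta/2$. By
(H1), $\Psi=\sup_p\|\E_pe^{\theta M_{p,n}}\|_\infty\le K^n$ is finite.
Fix $p$ and let
$$
\tau=\inf\{k\ge1:\ |\E_{p+k}S_{p,k}|>3a\},
$$
so that $\{\tau=k\}\in\F_{p+k}$. If $\tau=k\le n$, then
$|S_{p,k}|>2a$, and hence $|S_{p,n}|>a$ or $|S_{p+k,n-k}|>a$.
Conditioning the second event on $\F_{p+k}$, we obtain from
(\ref{tight}) that $\p_p(\tau\le n)\le1/8$.

If $j<\tau$ and $j\le n$, then $|S_{p,j}|\le4a$. Thus $M_{p,n}\le4a$
on $\{\tau>n\}$, while
$$
M_{p,n}\le4a+\xi_{p+k}+M_{p+k,n}\quad\text{on }\{\tau=k\},\ k\le n .
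$$
Since $e^{4a\theta}<2$, conditioning on $\F_{p+k}$ gives
$$
\E_pe^{\theta M_{p,n}}\le2+2\Psi\sum_{k=1}^n
\E_p\big(\one_{\tau=k}\,e^{\theta\xi_{p+k}}\big).
$$
For $x\ge0$ we have
$e^{\theta x}\le e^{1/8}+e^{-\delta a/2}e^{\delta x}$, as one sees by
treating $x\le a$ and $x>a$ separately. The last sum is therefore at
most $e^{1/8}/8+nKe^{-\delta a/2}$, which by (\ref{rv}) is less than
$1/4$ for large $n$. Hence $\Psi\le2+\Psi/2$, and (\ref{exp1})
follows.

Given $\lambda$, choose an integer $k>(8s\lambda)^2$ and put
$\ell=\lceil n/k\rceil$. By (\ref{rv}),
$\lambda/\sqrt{v_n}\le1/(8s\sqrt{v_\ell})$ for large $n$. Since
$M_{p,n}\le\sum_{j=0}^{k-1}M_{p+j\ell,\ell}$, Lemma \ref{iterate} and
(\ref{exp1}) give (\ref{exp2}) with $C_\lambda=5^k$.

For the last assertion, choose $c<s^2/16$ and $k_0$ such that
$\E_p|S_{p,k}|^2\le cv_k$ for $k\ge k_0$. For $k<k_0$ these
conditional moments are bounded by a constant, by (H1). Since
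$\max_{k\le n}v_k/v_n\to1$ and $v_n\to\infty$, Chebyshev's inequality
gives (\ref{tight}). \quad$\diamond$

\subsection{From second moments to Laplace transforms}

The next proposition is the main step.

\begin{proposition}\label{key}
Let $(X_i)$ be real valued. Assume (H1), (H2) and
$\sup_p\|v_n^{-1}\E_pS_{p,n}^2-\sigma^2\|_\infty\to0$. Then
$\sup_p\|\E_pS_{p,n}\|_\infty=o(\sqrt{v_n})$ and, for every real
$\lambda$,
$$
\sup_p\big\|\E_p\exp(\lambda S_{p,n}/\sqrt{v_n})
-e^{\lambda^2\sigma^2/2}\big\|_\infty\to0 .
$$
\end{proposition}
{\bf Proof.} Lemma \ref{jn} applies with any $s>4\sigma$. Fix
$\lambda\ne0$ and an integer $k\ge1$, and put
$\gamma=\lambda^2\sigma^2/2$. The letter $C$ denotes constants that
may depend on $\lambda$, but not on $k$, $n$ or $p$. The estimates
hold for $n\ge n_0(k,\lambda)$. The symbol $o(1)$ denotes a term that
tends to zero in ${\mathbf L}_\infty$, uniformly in $p$, as
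$n\to\infty$ with $k$ fixed.

Let $U=S_{p,n}/\sqrt{v_n}$ and $p_j=p+[jn/k]$, and define
$$
Y_j=v_n^{-1/2}\,\E_{p_j}(S_{p_j}-S_{p_{j-1}}),\qquad
U_{i,j}=Y_i+\dots+Y_j ,
$$
with $U_{i,j}=0$ for $i>j$. (In the adapted case $Y_j$ is simply the
normalized sum over the $j$th block.) The variable $U_{i,j}$ differs
from $(S_{p_j}-S_{p_{i-1}})/\sqrt{v_n}$ by at most
$kr_n/\sqrt{v_n}=o(1)$. In particular $U_{1,k}=U+o(1)$ and, by
(\ref{rv}),
\begin{equation}\label{blocks}
\E_{p_{i-1}}U_{i,j}^2=\sigma^2\,\frac{j-i+1}k+o(1),
\qquad1\le i\le j\le k .
\end{equation}
With $\ell=p_j-p_{j-1}$ we have $kv_\ell/v_n\to1$, so that
$\sqrt k\,|Y_j|\le1+2M_{p_{j-1},\ell}/\sqrt{v_\ell}$ for large $n$.
Hence (\ref{exp2}) gives
\begin{equation}\label{moments}
\E_{p_{j-1}}e^{3\sqrt k|\lambda Y_j|}\le C,\qquad
\E_{p_{j-1}}\big(|\lambda Y_j|^3e^{2|\lambda Y_j|}\big)\le Ck^{-3/2}.
\end{equation}
The second bound follows from the first, because $x^3\le6e^x$ for
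$x\ge0$.

Let $\Pi_0=1$ and $\Pi_j=\prod_{i\le j}(1+\lambda Y_i)$. We evaluate
$\E_p\Pi_k$ in two ways.

\medskip\noindent{\it Step 1: orthogonality.} For $i<j$,
$$
2Y_iY_j=U_{i,j}^2-U_{i,j-1}^2-U_{i+1,j}^2+U_{i+1,j-1}^2 .
$$
Condition on $\F_{p_{i-1}}$ and use (\ref{blocks}), after first
conditioning the last two terms on $\F_{p_i}$. The main terms cancel,
so $\E_{p_{i-1}}(Y_iY_j)=o(1)$. Applying the relation
$\Pi_j=1+\lambda\sum_{i\le j}\Pi_{i-1}Y_i$ twice, we get the identity
$$
\Pi_k=1+\lambda U_{1,k}
+\lambda^2\sum_{1\le i<j\le k}\Pi_{i-1}Y_iY_j .
$$
Here $\Pi_{i-1}$ is $\F_{p_{i-1}}$-measurable, and
$\E_p|\Pi_{i-1}|\le C^k$ by (\ref{moments}). Therefore
\begin{equation}\label{first}
\E_p\Pi_k=1+\lambda\E_pU+o(1).
\end{equation}

\medskip\noindent{\it Step 2: comparison with the exponential.} Let
$g(x)=(1+x)e^{-x}$. The Taylor expansion of $g$ has no linear term,
which is why this step needs no information on conditional means.
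Precisely, for $q=1,2$ and all real $x$,
$$
|g(x)^q-1+qx^2/2|\le C|x|^3e^{2|x|}.
$$
Put $G_j=e^{\gamma/k}g(\lambda Y_j)$. By (\ref{blocks}) with $i=j$ and
by (\ref{moments}),
$$
|\E_{p_{j-1}}G_j^{\,q}-1|\le Ck^{-3/2},\qquad q=1,2 .
$$
Let $D_0=1$ and $D_j=G_1\cdots G_j$. The case $q=2$ gives
$\E_pD_j^2\le(1+Ck^{-3/2})^k\le1+Ck^{-1/2}$ for $j\le k$. The case
$q=1$ then gives
$$
|\E_pD_k-1|\le Ck^{-3/2}\sum_{j=1}^k\E_p|D_{j-1}|\le Ck^{-1/2}.
$$
Consequently $\E_p(D_k-1)^2\le Ck^{-1/2}$. Now
$\Pi_k=e^{\lambda U_{1,k}-\gamma}D_k$, and
$\E_pe^{2\lambda U_{1,k}}\le C$ by (\ref{exp2}). The Cauchy--Schwarz
inequality and $U_{1,k}=U+o(1)$ yield
\begin{equation}\label{second}
|\E_p\Pi_k-e^{-\gamma}\E_pe^{\lambda U}|\le Ck^{-1/4}+o(1).
\end{equation}

\medskip\noindent{\it Step 3: positivity.} The variable $U$ does not
depend on $k$. Combine (\ref{first}) and (\ref{second}), let
$n\to\infty$, and then let $k\to\infty$. We obtain
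\begin{equation}\label{affine}
\lim_{n\to\infty}\sup_p\big\|e^{-\lambda^2\sigma^2/2}\,
\E_pe^{\lambda U}-1-\lambda\E_pU\big\|_\infty=0 .
\end{equation}
Since $\E_pe^{\lambda U}\ge0$, applying (\ref{affine}) to $\lambda$
and to $-\lambda$ shows that
$$
\limsup_{n\to\infty}\sup_p\|\E_pU\|_\infty\le1/|\lambda| .
$$
As $\lambda$ is arbitrary, this upper limit is zero, which is the
first assertion. The second now follows from (\ref{affine}).
\quad$\diamond$

\subsection{Proof of Theorems \ref{general} and \ref{main}}

Fix events $B_n\in\F_0$ of positive probability and write
$\p^{(n)}=\p(\,\cdot\,|B_n)$. Any deterministic bound on a conditional
expectation given $\F_0$ is also a bound on the expectation under
$\p^{(n)}$. Put
$$
m=[na_n],\qquad\kappa_n=\frac{\sqrt{v_m}}{a_nb_n}.
$$
Then $m\to\infty$, $n/m\sim1/a_n$ and $\kappa_n\to1$.

Let $(e_i)$ be an orthonormal basis of $H$, and let $P_d$ be the
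orthogonal projection onto the span $H_d$ of the $e_i$ with $i\le d$.
Put $t_d=\sum_{i>d}\langle Qe_i,e_i\rangle$, which tends to zero. For
a path $h$ with $h(0)=0$, let $\pi_dh$ be the polygonal path with
vertices $(i/d,P_dh(i/d))$, $0\le i\le d$. It is a continuous function
of the vector of increments
$$
\Delta h=\big(P_dh(i/d)-P_dh((i-1)/d)\big)_{1\le i\le d}\in(H_d)^d .
$$
We write $\|\cdot\|$ for the uniform norm on paths. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{compact}
\|Jf-\pi_dJf\|\le\Big(\sqrt{t_d}+2\sqrt{{\rm tr}\,Q/d}\Big)\|f\|_2 .
\end{equation}
Thus $J$ is a compact operator. The level set $\{I_Q\le\alpha\}$ is
the image under $J$ of a closed ball of ${\mathbf L}_2$. It is
therefore compact, and $\pi_dh\to h$ uniformly on it.

\medskip\noindent{\it Step 1: the finite-dimensional principle.} Fix
$d$ and $u=(u_1,\dots,u_d)\in(H_d)^d$, and put $n_i=[ni/d]$. Then
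$$
a_n^{-1}\langle u,\Delta Z_n\rangle=\sum_{i=1}^d
\kappa_n\langle u_i,S_{n_i}-S_{n_{i-1}}\rangle/\sqrt{v_m}.
$$
Cut each interval $(n_{i-1},n_i]$ into $(1+o(1))/(da_n)$ blocks of
length $m$ and one shorter block. Proposition \ref{key}, applied to
the real sequence $(\langle u_i,X_j\rangle)_j$, shows that
$$
\log\E_p\exp\big(\kappa_n\langle u_i,S_{p,m}\rangle/\sqrt{v_m}\big)
\to\tfrac12\langle Qu_i,u_i\rangle
$$
in ${\mathbf L}_\infty$, uniformly in $p$. The factor $\kappa_n$ does
not affect the limit, by (\ref{exp2}) and the bound
$|e^{\kappa x}-e^x|\le|\kappa-1|e^{3|x|}$ for $0\le\kappa\le2$. For
the $d$ shorter blocks, the corresponding logarithm is bounded above
by (\ref{exp2}), and below by (\ref{exp2}) and the inequality
$\E_pe^V\ge1/\E_pe^{-V}$. Lemma \ref{iterate}, with
$\rho=O(r_m/\sqrt{v_m})=o(1)$, now gives
$$
a_n\log\E_0\exp\big(a_n^{-1}\langle u,\Delta Z_n\rangle\big)\to
\frac1{2d}\sum_{i=1}^d\langle Qu_i,u_i\rangle
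=\frac12\|(\Delta J)^*u\|_2^2\quad\text{in }{\mathbf L}_\infty .
$$
The limit is finite and differentiable in $u$, and its Legendre
transform is $x\mapsto\inf\{\frac12\|f\|_2^2:\Delta Jf=x\}$. We apply
the G\"artner--Ellis theorem and the contraction principle (Dembo and
Zeitouni (1998), Theorems 2.3.6 and 4.2.1). They show that, under
$\p^{(n)}$, the processes $\pi_dZ_n$ satisfy (\ref{mdp}) with the rate
function
$$
I^{(d)}(w)=\inf\{I_Q(h):\ \pi_dh=w\}.
$$

\medskip\noindent{\it Step 2: the approximation error.} We claim that,
for every $\varepsilon>0$,
\begin{equation}\label{approx}
\lim_{d\to\infty}\limsup_{n\to\infty}
a_n\log\p^{(n)}(\|Z_n-\pi_dZ_n\|>\varepsilon)=-\infty .
\end{equation}
It is enough to prove this separately for $P_dZ_n-\pi_dZ_n$ and for
$Z_n-P_dZ_n$.

For the first difference,
$$
\|P_dZ_n-\pi_dZ_n\|\le
2b_n^{-1}\max_{i\le d}M_{n_{i-1},n_i-n_{i-1}} .
$$
Each of these $d$ maxima is at most the sum of $(1+o(1))/(da_n)$
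variables $M_{p,m}$ taken over consecutive blocks. By Lemma
\ref{iterate}, (\ref{exp2}) and Markov's inequality, for every
$\lambda>0$,
$$
\limsup_na_n\log\p^{(n)}(\|P_dZ_n-\pi_dZ_n\|>\varepsilon)
\le-\frac{\lambda\varepsilon}2+\frac{\log C_\lambda}d .
$$
Let $d\to\infty$ and then $\lambda\to\infty$.

For the second difference, the sequence $(X_i-P_dX_i)$ satisfies (H1)
and (H2). By (H3), $v_n^{-1}\E_p|S_{p,n}-P_dS_{p,n}|^2\to t_d$ in
${\mathbf L}_\infty$, uniformly in $p$. Given $s>0$, the bound
(\ref{exp1}) therefore holds for this sequence as soon as
$t_d<s^2/16$. Cover $(0,n]$ by $\lceil n/m\rceil$ blocks of length
$m$. The same argument as before gives
$$
\limsup_na_n\log\p^{(n)}(\|Z_n-P_dZ_n\|>\varepsilon)
\le-\frac\varepsilon{8s}+\log4 .
$$
Let $d\to\infty$ and then $s\to0$. This proves (\ref{approx}).

\medskip\noindent{\it Step 3: conclusion.} Let $h\in\Gamma^\circ$ with
$I_Q(h)<\infty$. Choose $\varepsilon>0$ such that $\Gamma$ contains
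the ball of center $h$ and radius $2\varepsilon$. Then
$$
\p^{(n)}(Z_n\in\Gamma)\ge\p^{(n)}(\|\pi_dZ_n-h\|<\varepsilon)
-\p^{(n)}(\|Z_n-\pi_dZ_n\|>\varepsilon).
$$
For large $d$ we have $\|\pi_dh-h\|<\varepsilon$. By Step 1 the first
term on the right is then at least $\exp(-(I_Q(h)+o(1))/a_n)$, and by
(\ref{approx}) the second is negligible in comparison. This proves the
lower bound in (\ref{mdp}).

For the upper bound we may assume that $\Gamma$ is not empty and that
$\inf_{\bar\Gamma}I_Q>0$. Let $0<\alpha<\inf_{\bar\Gamma}I_Q$. For
some $\varepsilon>0$, the compact set $\{I_Q\le\alpha\}$ is at
distance more than $2\varepsilon$ from $\Gamma$. Let $F$ be the closed
$\varepsilon$-neighborhood of $\Gamma$. By (\ref{compact}),
$\inf_FI^{(d)}\ge\alpha$ for large $d$. Since
$$
\p^{(n)}(Z_n\in\Gamma)\le\p^{(n)}(\pi_dZ_n\in F)
+\p^{(n)}(\|Z_n-\pi_dZ_n\|>\varepsilon),
$$
Step 1 and (\ref{approx}) give
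$\limsup_na_n\log\p^{(n)}(Z_n\in\Gamma)\le-\alpha$. Theorem
\ref{general} is proved.

\medskip

Under the assumptions of Theorem \ref{main}, take $H=\R$ and $v_n=n$.
Then (H1) holds with $\xi_i=\|X_0\|_\infty$, we have $r_n=0$, and (H3)
is (\ref{var}) by stationarity. The two conclusions follow from
Proposition \ref{key} and from Theorem \ref{general} with
$b_n=\sqrt{n/a_n}$. \quad$\diamond$

\subsection{Proof of Theorem \ref{equiv}}

{\it (a) implies (c).} By symmetry we consider only the plus sign. It
is enough to show that
\begin{equation}\label{ratio}
\frac{\log\p(S_n>x_n\sigma\sqrt n\,|B_n)}{\log(1-\Phi(x_n))}\to1
\end{equation}
for all $B_n\in\F_0$ of positive probability. Indeed, if (c) failed,
we could contradict (\ref{ratio}) along a subsequence by taking for
$B_n$ either the event where the ratio in (c) exceeds $1+\varepsilon$,
or the event where it is less than $1-\varepsilon$.

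To prove (\ref{ratio}), we may work along a subsequence on which
$x_n\to x\in[0,\infty]$. By Proposition \ref{key}, the Laplace
transform of $S_n/(\sigma\sqrt n)$ under $\p(\,\cdot\,|B_n)$ converges
to that of the standard normal law. This settles the case $x<\infty$.
If $x=\infty$, define a speed by $a_n=x_n^{-2}$ on the subsequence and
$a_n=n^{-1/2}$ elsewhere. Theorem \ref{main}, with
$\Gamma=\{h:h(1)>\sigma\}$, shows that the numerator in (\ref{ratio})
is equivalent to $-x_n^2/2$. So is the denominator.

\medskip\noindent{\it (c) implies (b).} Taking constant sequences, we
find that $\p_0(\pm S_n>x\sigma\sqrt n)\to1-\Phi(x)$ in
${\mathbf L}_\infty$ for each $x\ge0$. This gives (b), since $\Phi$ is
continuous.

\medskip\noindent{\it (b) implies (a).} We check (\ref{tight}) with
$v_n=n$ and $s=2\sigma$. Since $2(1-\Phi(2))<1/16$, (b) provides $k_0$
such that $\p_0(|S_k|>2\sigma\sqrt k)\le1/16$ for $k\ge k_0$. For
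$k<k_0$ and large $n$, boundedness gives $|S_k|\le2\sigma\sqrt n$. By
stationarity (\ref{tight}) holds, and hence so does (\ref{exp1}).

Now let $B_n\in\F_0$ have positive probability. Under
$\p(\,\cdot\,|B_n)$, the variables $S_n/\sqrt n$ converge in law to
${\mathcal N}(0,\sigma^2)$ by (b), and their squares are uniformly
integrable by (\ref{exp1}). Hence $\E(S_n^2|B_n)/n\to\sigma^2$. As the
events $B_n$ are arbitrary, (\ref{var}) follows. \quad$\diamond$

\subsection{Proof of Proposition \ref{functions}}

Let $B=\|X_0\|_\infty$ and
$\eta_n=\max_{k\le n}
\|S_k-\E(S_k|\varepsilon_1,\dots,\varepsilon_k)\|_\infty$. By
(\ref{local}) and (\ref{rv}), $\eta_n=o(\sqrt{v_n})$. Condition (H1)
holds with $\xi_i=B$, and (H2) holds because $r_n\le2\eta_n$.

Fix an integer $q\ge1$ and put
$\widehat S_k=\E(S_{q,k}|\varepsilon_{q+1},\dots,\varepsilon_{q+k})$.
Then
\begin{equation}\label{gap}
\max_{k\le n}\|S_k-\widehat S_k\|_\infty\le2qB+\eta_n=o(\sqrt{v_n}).
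\end{equation}
For large $n$ and all $k\le n$ we have
$\E\widehat S_k^2\le\E S_k^2\le(\sigma^2+1)v_n$, and therefore
$$
\p_0(|S_k|>s\sqrt{v_n})\le\phi(q)+\p(|\widehat S_k|>s\sqrt{v_n}/2)
\le\phi(q)+4(\sigma^2+1)/s^2 .
$$
Choosing $q$ and $s$ large and using stationarity, we get
(\ref{tight}). By Lemma \ref{jn}, the variable $U=S_n/\sqrt{v_n}$
satisfies $\E_0U^4\le C$ for some constant $C$ and all large $n$.

For $A>0$, let $f_A(x)=\min(x^2,A)$. Then
$0\le\E_0(U^2-f_A(U))\le C/A$. The function $f_A$ is Lipschitz and
takes values in $[0,A]$. So (\ref{gap}) and the definition of $\phi$
give, for every $q$,
$$
\|\E_0f_A(U)-\E f_A(U)\|_\infty\le A\phi(q)+o(1).
$$
It follows that
$\limsup_n\|\E_0U^2-\E U^2\|_\infty\le A\phi(q)+2C/A$. Let
$q\to\infty$ and then $A\to\infty$. Since $\E U^2\to\sigma^2$, we
obtain (H3). \quad$\diamond$

\subsection{Proof of Corollary \ref{phi}}

We use Proposition \ref{functions} with $\varepsilon_i=X_i$, so that
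the left side of (\ref{local}) vanishes. Item 1 corresponds to
$v_n=n$. For a stationary $\phi$-mixing sequence with
$\sigma_n\to\infty$, the sequence $L(n)=\sigma_n^2/n$ is slowly
varying (Ibragimov and Linnik (1971), Theorem 18.2.3). Taking
$v_n=\sigma_n^2$ gives item 2.

For item 3, let $Z_n$ be the process of item 2. The process under
study is $\kappa_nZ_n$, with
$\kappa_n=\sigma_{[na_n]}/(\sqrt{a_n}\,\sigma_n)$. If $\kappa_n\to1$,
Theorem \ref{general} applies with $b_n=\sigma_n/\sqrt{a_n}$.
Conversely, the MDP for $\kappa_nZ_n$ implies that
$$
a_n\log\p(\kappa_nZ_n(1)>1)\to-1/2 .
$$
If $\kappa_n\ge\kappa>1$ along a subsequence, item 2 shows that the
lower limit along it is at least $-1/(2\kappa^2)>-1/2$. If
$\kappa_n\le\kappa<1$ along a subsequence, the upper limit along it is
at most $-1/(2\kappa^2)<-1/2$. Hence $\kappa_n\to1$.

This condition can be written $L([na_n])/L(n)\to1$. It holds for all
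speeds if $L$ has a finite positive limit. Otherwise $\log L(n)$ is
not a Cauchy sequence. We can then find $\varepsilon>0$ and increasing
integers $n_j\ge j^2$ such that
$|\log L(n_j)-\log L(j)|\ge\varepsilon$ for all $j$. The condition
fails for the speed given by $a_{n_j}=j/n_j$, and by $a_n=n^{-1/2}$
for the other values of $n$. \quad$\diamond$

\subsection{Proof of Proposition \ref{chain}}

Put $\alpha_r=c_r2^{-r}$ and
$A_{r,n}=\sum_{k=1}^n\rho_r^k\le\min(n,4^r)$. Then
$\E_0S_n=\sum_r\alpha_rA_{r,n}\zeta_0^{(r)}$, so that
\begin{equation}\label{mean}
n^{-1/2}\|\E_0S_n\|_\infty\le
\sum_{r\ge1}c_r\min\big(2^{-r}\sqrt n,\ 2^r/\sqrt n\big)\le4 .
\end{equation}
If $c_r\to0$, the middle term tends to zero.

The sum $\sum_{k=1}^n\zeta_k^{(r)}$ is the product of $\zeta_0^{(r)}$
and a variable independent of $\F_0$, and the chains are independent
given $\F_0$. Hence the conditional variance of $S_n$ given $\F_0$ is
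not random, and
\begin{equation}\label{fluct}
\|\E_0S_n^2-\sigma_n^2\|_\infty
=\|(\E_0S_n)^2-\E[(\E_0S_n)^2]\|_\infty\le\|\E_0S_n\|_\infty^2 .
\end{equation}
Finally, $\sigma_n^2/n=\sum_rc_r^24^{-r}w_{r,n}$, where
$w_{r,n}=1+2\sum_{k=1}^{n-1}(1-k/n)\rho_r^k$ satisfies
\begin{equation}\label{w}
0\le w_{r,n}\le n,\qquad
0\le(2\cdot4^r-1)-w_{r,n}\le2\cdot16^r/n .
\end{equation}

\medskip\noindent{\it Item 1.} By (\ref{w}) and dominated convergence,
$\sigma_n^2/n\to\sum_rc_r^2(2-4^{-r})$. Together with (\ref{mean}) and
(\ref{fluct}), this gives (\ref{var}).

If $4^r\le n<4^{r+1}$, then
$A_{r,n}\ge\frac34(1-e^{-1})4^r\ge4^r/3$, so that
$\|\E_0S_n\|_2\ge c_r\sqrt n/6$. Since $\sum c_r=\infty$, the series
$\sum n^{-3/2}\|\E_0S_n\|_2$ diverges. Next,
$\alpha_r>\sum_{j>r}\alpha_j$, so $\zeta_k^{(r)}$ is the sign of
$X_k-\sum_{j<r}\alpha_j\zeta_k^{(j)}$. Thus $(\F_k)$ is the natural
filtration of $(X_k)$. For every filtration $({\mathcal G}_k)$ to
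which the sequence is adapted, we therefore have
$\|\E(S_n|{\mathcal G}_0)\|_2\ge\|\E_0S_n\|_2$.

For $k\ge0$,
$$
\E(X_k|\F_0)-\E(X_k|\F_{-1})=\sum_r\alpha_r\rho_r^k
\big(\zeta_0^{(r)}-\rho_r\zeta_{-1}^{(r)}\big).
$$
The terms are independent and centered, so the ${\mathbf L}_\infty$
norm of this sum is at least $\alpha_r\rho_r^k$ for each $r$. The
series in (\ref{hannan}) is thus at least $\alpha_r4^r=2^r/r$ for
every $r$, and it diverges.

\medskip\noindent{\it Item 2.} Use the second bound in (\ref{w}) when
$4^r\le n$, and the first when $4^r>n$. This gives
$\sigma_n^2/n=\log_2n+O(1)$. By (\ref{mean}) and (\ref{fluct}),
condition (H3) holds with $v_n=\sigma_n^2$ and $Q=1$. For
$a_n=n^{-\beta}$, the sequence $b_n=\sigma_n\sqrt{(1-\beta)/a_n}$
satisfies (\ref{bn}). Since
$\sqrt{a_n}\,S_{[nt]}/\sigma_n=\sqrt{1-\beta}\,S_{[nt]}/b_n$, the
result follows from Theorem \ref{general}. \quad$\diamond$

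\end{document}
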